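# The singularities needed to represent a homology class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thom proved that every mod 2 homology class of a closed manifold is represented by a smooth map from a closed manifold. Grant and Szűcs asked whether fold maps, finitely many local singularities, or maps of bounded corank suffice. We show that they do not, in any codimension $k\ge2$. For fixed $k$, the corank needed for classes of dimension $n$ is $(1+o(1))\log_2 n$. We also answer two questions of Crowley and Grant on integral classes. In manifolds with torsion-free homology, every class of codimension at most 4 is represented by an immersion, and this fails in every codimension at least 5.

## 1. Introduction

Manifolds and maps are smooth, and coefficients are $\mathbb F_2$ unless stated otherwise. A map $f:M^n\to N^{n+k}$ of closed manifolds *represents* the class $f_*[M]$, and also its Poincaré dual $f_!1\in H^k(N)$. The *corank* of $f$ is $\max_{p\in M}\dim\ker df_p$. Immersions have corank 0. Fold maps, and all Morin maps, have corank at most 1.

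By Thom [Th], every mod 2 class is represented by some map. Let $\rho(n,k)$ be the least $r$ such that every class in $H_n(N)$, for every closed $N^{n+k}$, is represented by a map of corank at most $r$. Classes of codimension one are embedded, so $\rho(n,1)=0$.

### Previous results

A generic map has corank $r$ with $r(k+r)\le n$, so $\rho(n,k)\le\sqrt n$.

For $k\geq 2$ and large $n$, Grant and Szűcs [GS1] proved that $\rho(n,k)\ge1$. They also showed that no finite set of *multi*singularities suffices, and in [GS2] they proved the analogue for stratified subsets. These last two results use a count of cohomology ranks, which needs a bound on the number of sheets through a point. Without such a bound the count fails: Grant, Szűcs and Terpai [GST] showed that immersions represent every class up to cobordism of the pair (manifold, class).

The following questions were posed in [GS2, §4].

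1. Can every class be represented by a map with *local* singularities from a given finite set, for example by a fold map?
2. Can every class be represented by a map of corank at most $r$, for a fixed $r$?

An integral class is *Steenrod representable* if it is represented by a map from a closed oriented manifold. Crowley and Grant [CG] found Steenrod representable 2-torsion classes of codimension at least 4 that are not represented by immersions. Their method does not reach codimension 3. They left open whether such classes can have infinite order, and whether they can occur in a manifold with torsion-free homology.

### New results

**Theorem A.** *For all $k\ge2$ and $n\ge1$,*
$$\log_2n-\log_2(k+\log_2n)-4\;<\;\rho(n,k)\;\le\;\log_2(n+1).$$
*More precisely, suppose that $2^s>k+r$ and $n\ge 2^{r+s+2}+k-2$. Then some closed stably parallelizable $(n+k)$-manifold has a class of codimension $k$ that is not represented by any map of corank at most $r$.*

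A finite set of local singularities has bounded corank, so both questions of Grant and Szűcs have negative answers in every codimension $k\ge2$. For example, some 34-manifold has a class of codimension 2 that no Morin map represents. For fixed $k$, the two bounds differ by $\log_2\log_2n+O(1)$. We do not determine this second-order term.

Integral classes of codimension at most 2 in oriented manifolds are embedded [Th]. In every other codimension, no bound on the corank suffices.

**Theorem B.** *For all $k\ge3$ and $r\ge0$, some closed oriented manifold has a Steenrod representable integral class of codimension $k$ whose mod 2 reduction is not represented by any map of corank at most $r$.*

**Theorem C.** *Consider closed oriented manifolds with torsion-free integral homology.*

(a) *In such a manifold, every integral class of codimension $k\le4$ is represented by an immersion of a closed oriented manifold.*

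(b) *For all $r\geq0$ and $k\ge5(r+1)$, some such manifold has an integral class of codimension $k$ whose mod 2 reduction is not represented by any map of corank at most $r$.*

The classes in (b) have infinite order, and they are Steenrod representable because the homology is torsion-free [CF, §15]. So the case $r=0$ answers both questions of Crowley and Grant, and (a) shows that codimension 5 is optimal.

### Method

The lower bound shares some tools with Sadykov's work on Morin maps [Sa]. He uses Kazarian's filtration by singularity type to study two kinds of classes in the target. The first are the generalized Miller–Morita–Mumford classes $f_!c(\nu_f)$, where $\nu_f=f^*TN-TM$. The second are pushforwards of singular strata *twisted* by further characteristic classes. The twisted classes can be nontrivial invariants even when the stratum itself gives none.

We also use Kazarian's filtration and pushforward classes, with homology in place of cobordism, and our obstruction resembles his twisted classes. We construct a characteristic class $w_\theta$ that vanishes for maps of corank at most $r$. Its pushforward is zero for every map. However, its twist by a power-sum class has nonzero pushforward for every representative of a suitable homology class.

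The upper bound combines a splitting of Madsen–Tillmann spectra, due to Kashiwabara and Zare, with Feit's h-principle.

## 2. Preliminaries

### 2.1. Steenrod operations

We use Milnor's description [Mi] of the Steenrod algebra $\mathcal A$. Its dual is $\mathcal A_*=\mathbb F_2[\xi_1,\xi_2,\dots]$, with $|\xi_j|=2^j-1$. Put $\xi_0=1$ and $\xi(X)=\sum_j\xi_jX^{2^j}$.

There is a multiplicative total operation $\Psi$ with coefficients in $\mathcal A_*$, and $\theta u$ is obtained by applying $\theta\in\mathcal A$ to the coefficients of $\Psi(u)$. If $|t|=1$, then $\Psi(t)=\xi(t)$, so
$$\theta\,t^{2^s}=\sum_j\theta(\xi_j^{2^s})\,t^{2^{s+j}}.\tag{1}$$

Let $P^s_j$ be the Milnor basis element dual to $\xi_j^{2^s}$. Multiplicativity of $\Psi$ gives
$$P^s_j\big(c^{2^{s+1}}u\big)=c^{2^{s+1}}P^s_ju.\tag{2}$$
By Milnor's product formula, $P^1_i$ and $P^1_j$ commute for $i,j\ge2$.

All $\mathcal A$-linear maps below are homogeneous, but they may shift degrees. We omit suspension isomorphisms from the notation.

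### 2.2. The corank filtration

Fix $k\ge1$. Let $\Lambda=H^*(BO)$, and let $\Lambda U=H^*(\Sigma^kMO)$, where $U$ is the Thom class. For $f:M^n\to N^{n+k}$, the Pontryagin–Thom map $\Sigma^\infty N_+\to\Sigma^kMO$ induces an $\mathcal A$-linear map
$$\kappa_f:\Lambda U\to H^*(N),\qquad \kappa_f(cU)=f_!\,c(\nu_f).$$
The class represented by $f$ is $\kappa_f(U)$.

Let $R_i=H^*(BO(k+i)\times BO(i))$. This is the ring of polynomials that are separately symmetric in the Stiefel–Whitney roots $x_1,\dots,x_{k+i}$ and $y_1,\dots,y_i$. Let $\pi_i:\Lambda\to R_i$ be evaluation on the virtual bundle $\gamma_{k+i}-\gamma_i$, and put
$$I_i=\ker\pi_i,\qquad I_{-1}=\Lambda,\qquad e_i=\prod_{a,b}(x_a+y_b).$$
Setting $x_{k+i}=y_i$ turns $\pi_i$ into $\pi_{i-1}$, so $I_i\subset I_{i-1}$.

The induced map of Thom modules $\Lambda U\to R_iU$ is $\mathcal A$-linear. In $R_iU$ we have
$$\Psi(U)=U\prod_{a=1}^{k+i}\frac{\xi(x_a)}{x_a}\prod_{b=1}^{i}\frac{y_b}{\xi(y_b)}.\tag{3}$$

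The next lemma is the mod 2 form of the known description of classes supported on degeneracy loci [Pr, FR]. Its proof uses Kazarian's filtration [Ka] and an argument of Atiyah and Bott [AB].

**Lemma 2.1.**

(a) *If $f$ has corank at most $r$ and $c\in I_r$, then $c(\nu_f)=0$.*

(b) *$\pi_i(I_{i-1})=e_iR_i$ for all $i\geq 0$.*

*Proof.* (a) Let $G=O(n)\times O(n+k)$ act on $\operatorname{Hom}(\mathbb R^n,\mathbb R^{n+k})$. Let $Y_i$ be the open set of maps with kernel of dimension at most $i$. The stratum $S_i=Y_i\setminus Y_{i-1}$ is a closed submanifold of $Y_i$.

For $i\le n$, polar decomposition gives an equivariant deformation retraction of $S_i$ onto $G/(O(k+i)\times O(i)\times O(n-i))$. Hence
$$H_G^*(S_i)=R_i\otimes H^*(BO(n-i)).$$
The normal bundle of $S_i$ is $\operatorname{Hom}(\ker,\operatorname{coker})$. Its Euler class is $e_i$, which is not a zero divisor.

A class in $H^*_G(Y_i)$ that vanishes on $Y_{i-1}$ is the pushforward of some $a\in H^*_G(S_i)$, and its restriction to $S_i$ is $e_ia$. So a class that vanishes on both $Y_{i-1}$ and $S_i$ vanishes on $Y_i$.

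The class $c(\gamma_{n+k}-\gamma_n)$ restricts on $S_i$ to $\pi_i(c)\otimes1$, which is zero for $i\le r$. By induction it vanishes on $Y_r$. The differential of $f$ defines a map $M\to EG\times_GY_r$ that pulls this class back to $c(\nu_f)$.

(b) The case $i=0$ is clear. For $i\ge1$, we have $c\in I_{i-1}$ exactly when $x_{k+i}+y_i$ divides $\pi_i(c)$. By symmetry, this holds exactly when $e_i$ divides $\pi_i(c)$. It remains to show that $e_iR_i\subset\operatorname{im}\pi_i$.

The factorization formula of Berele and Regev [BR, Theorem 6.20] says that every product $e_i\,s_\mu(x)s_\nu(y)$, with $s_\mu$ and $s_\nu$ Schur polynomials, is a hook Schur function. It is therefore an integer polynomial in the homogeneous components of $\prod(1+y_b)/\prod(1-x_a)$. Modulo 2, these components lie in $\operatorname{im}\pi_i$. The products $s_\mu(x)s_\nu(y)$ span $R_i$. ∎

### 2.3. Test manifolds

We use the standard thickening construction, as in [GS1].

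**Lemma 2.2.** *Let $Z$ be a simply connected CW complex with finite skeleta, let $d\geq 2$, and let $D\ge2d$. There is a closed stably parallelizable $D$-manifold $N$ with a $d$-connected map $N\to Z$. If $H_*(Z;\mathbb Z)$ is torsion-free and $D>2d$, then $N$ can be chosen with torsion-free homology.*

*Proof.* Embed in $\mathbb R^{D+1}$ a finite simplicial complex $X$ of dimension at most $d$ that is homotopy equivalent to the $d$-skeleton of $Z$. Let $W$ be a smooth regular neighbourhood of $X$, and put $N=\partial W$. By general position, $(W,N)$ is $(D-d)$-connected. This proves the first claim.

In the torsion-free case, use a minimal cell structure on $Z$, so that $X$ has torsion-free homology. For $j\le d$ we have $H_j(N;\mathbb Z)\cong H_j(X;\mathbb Z)$. For $j>d$ we have
$$H_j(N;\mathbb Z)\cong H_{j+1}(W,N;\mathbb Z)\cong H^{D-j}(X;\mathbb Z).$$
All these groups are torsion-free. ∎

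Let $T=\mathcal At\subset H^*(\mathbb{RP}^\infty)=\mathbb F_2[t]$. It has basis $t,t^2,t^4,\dots$. Let $T_m$ be its image in $H^*(\mathbb{RP}^{2^m})$.

**Lemma 2.3.** *Let $l\ge2$, $m\geq1$ and $D\ge2(2^m+l-1)$. There are a closed stably parallelizable $D$-manifold $N$, a class $\alpha\in H^l(N)$, and an $\mathcal A$-linear map $\psi:\tilde H^*(N)\to T_m$ with $\psi(\alpha)=t$.*

*Proof.* Apply Lemma 2.2 to $Z=K(\mathbb Z/2,l)$ with $d=2^m+l-1$. Let $\alpha$ be the pullback of the fundamental class. The map $\Sigma^{l-1}\mathbb{RP}^{2^m}\to Z$ classifying $t$ lifts up to homotopy to a map $g$ into $N$. Put $\psi=g^*$.

We check that the image of $\psi$ lies in $T_m$. By Serre's theorem [Se], in degrees below $d$ the group $\tilde H^*(N)$ is spanned by $\mathcal A\alpha$ and by products of classes of positive degree. Such products vanish on a suspension. In degree $d$ the target is spanned by $t^{2^m}$, and in higher degrees it is zero. ∎

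## 3. The lower bound in Theorem A

Let $\sigma_j\in\Lambda$ be the $j$-th power sum of the Stiefel–Whitney roots. By the splitting principle, the map $t^j\mapsto\sigma_j$ for $j\ge1$ is $\mathcal A$-linear, and
$$P^0_sU=\sigma_{2^s-1}U.$$

The first lemma shows that, after applying $\psi$, certain twisted classes do not depend on the representing map.

**Lemma 3.1.** *Let $\phi:\Lambda U\to T_m$ be $\mathcal A$-linear with $\phi(U)=t$. Then for all $s\ge1$ and $\theta\in\mathcal A$,*
$$\phi(\sigma_{2^s-1}\cdot\theta U)=\theta\,t^{2^s}.$$

*Proof.* We make two observations. First, by (1),
$$\phi(\sigma_{2^s-1}U)=P^0_st=t^{2^s}.$$

Second, suppose that $\eta\in\mathcal A$ is homogeneous of positive degree. We claim that
$$\phi\big((\eta\sigma_j)U\big)=0\quad\text{for all }j\ge1.\tag{4}$$
If $j+|\eta|+1$ is not a power of 2, then $T_m$ is zero in the relevant degree. Suppose instead that $j+|\eta|=2^i-1$. By Lucas's theorem, $\binom{2^i-1-a}{a}$ is even for $0<a<2^i$. So $t^{2^i-1}$ is not in the image of any operation of positive degree. Hence $\eta t^j=0$, and so $\eta\sigma_j=0$. This proves (4).

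Now write the coproduct of $\theta$ as $\sum\theta'\otimes\theta''$, and let $\chi$ be the antipode. The Cartan formula gives the standard identity behind the "$\chi$-trick" (compare [Wo]):
$$\sigma_{2^s-1}\cdot\theta U=\sum\theta''\big((\chi(\theta')\sigma_{2^s-1})\,U\big).$$
Apply $\phi$. By (4), only the term with $\theta'=1$ survives, and this term is $\theta\, t^{2^s}$. ∎

Next we construct an operation that kills $U$ in corank at most $r$ but does not kill $t^{2^s}$. The construction uses Dickson invariants, whose relation to the Steenrod algebra is classical; compare [MP].

**Lemma 3.2.** *If $2^s>k+r$, there is a homogeneous $\theta\in\mathcal A$ with*
$$\theta U\in I_rU\qquad\text{and}\qquad\theta\,t^{2^s}=t^{2^{s+r+1}}.$$

*Proof.* Write $X/\xi(X)=\sum_{j\ge0}b_jX^j$, with $b_j\in\mathcal A_*$. By (1) and (3), it suffices to find a linear functional $\theta$ on $\mathcal A_*$, supported in degree $2^s(2^{r+1}-1)$, such that
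$$\theta(\xi_{r+1}^{2^s})=1,\qquad \theta(\xi_{i_1}\cdots\xi_{i_{k+r}}b_{j_1}\cdots b_{j_r})=0\tag{5}$$
for all nonnegative indices.

*A specialization of $\mathcal A_*$.* Let $S=\mathbb F_2[v_0,\dots,v_r]$. Let $V$ be the linear span of $v_0,\dots,v_r$, and put $e=\prod_{v\in V\setminus0}v$. The polynomial $\prod_{v\in V}(X+v)$ is additive and monic, and its linear coefficient is $e$. So there is a ring homomorphism $\mu:\mathcal A_*\to S[e^{-1}]$ defined by
$$\Xi(X):=\sum_i\mu(\xi_i)X^{2^i}=e^{-1}\prod_{v\in V}(X+v).$$
It satisfies
$$\mu(\xi_i)\in e^{-1}S\quad(i\geq 0),\qquad \mu(\xi_{r+1})=e^{-1}.\tag{6}$$
Since $\Xi'(X)=1$, logarithmic differentiation gives $1/\Xi(X)=\sum_{v\in V}1/(X+v)$. Therefore
$$\mu(b_0)=1,\qquad\mu(b_j)=\sum_{v\in V\setminus0}v^{-j}\quad(j\ge1).\tag{7}$$

*A residue.* Embed $S[e^{-1}]$ in the iterated Laurent series field $\mathbb F_2((v_0))\cdots((v_r))$. Let $\operatorname{Res}$ denote the coefficient of $(v_0\cdots v_r)^{-1}$.

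For $u\in V\setminus0$, only one variable occurs with negative exponent in the expansion of $u^{-1}$, namely the variable of least index occurring in $u$. There are $r+1$ variables. Consequently
$$\operatorname{Res}\big(h\,u_1^{-j_1}\cdots u_r^{-j_r}\big)=0\tag{8}$$
for all $h\in S$, all $u_1,\dots,u_r\in V\setminus0$, and all $j_1,\dots,j_r\ge0$.

*The functional.* For $a\in\mathcal A_*$ of degree $2^s(2^{r+1}-1)$, define
$$\theta(a)=\operatorname{Res}\left(\frac{e^{2^s}\mu(a)}{v_0\cdots v_r}\right).$$
By (6), $\theta(\xi_{r+1}^{2^s})=1$. Since $2^s>k+r$ and $v_0\cdots v_r$ divides $e$, (6) also gives
$$\frac{e^{2^s}\mu(\xi_{i_1}\cdots\xi_{i_{k+r}})}{v_0\cdots v_r}\in S.$$
The second condition in (5) now follows from (7) and (8). ∎

**Proof of the lower bound.** Suppose that $2^s>k+r$ and $n\ge2^{r+s+2}+k-2$. Put $m=r+s+1$, so that $n+k\ge2(2^m+k-1)$. Lemma 2.3 with $l=k$ gives a manifold $N^{n+k}$, a class $\alpha\in H^k(N)$ and a map $\psi$.

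Take $\theta$ from Lemma 3.2, and write $\theta U=w_\theta U$ with $w_\theta\in I_r$. Let $f$ be any map representing $\alpha$. Lemma 3.1, applied to $\phi=\psi\kappa_f$, gives
$$\psi\,f_!\big(\sigma_{2^s-1}(\nu_f)\,w_\theta(\nu_f)\big)=t^{2^m}\ne0.$$
So $w_\theta(\nu_f)\ne0$. By Lemma 2.1(a), the corank of $f$ exceeds $r$.

For the closed formula, let $\lambda=\log_2n-\log_2(k+\log_2n)-4$. We may assume that $\lambda\ge0$. Put $r=\lfloor\lambda\rfloor$, and take the least $s$ with $2^s>k+r$. Then
$$2^{r+s+2}+k-2\le2^{r+3}(k+r)+k\le2^{r+4}(k+\log_2n)\le n.$$
Hence $\rho(n,k)\ge r+1>\lambda$. ∎

**Remark.** The twist is essential. Since $w_\theta\in I_0$, the operation $\theta$ kills $x_1\cdots x_k$, which generates a free unstable $\mathcal A$-module. So $\theta$ kills every class of degree $k$, and the untwisted class $f_!w_\theta(\nu_f)=\theta(f_!1)$ is always zero.

**Example.** For $k=2$ and $r=0$, the obstruction reduces to the identity
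$$Sq^4(\sigma_3U)=x_1^8x_2+x_1x_2^8=Sq^2(\sigma_5U)$$
in $\tilde H^*(MO(2))$, where $U=x_1x_2$. An $\mathcal A$-linear map to $T_3$ with $U\mapsto t$ would send the left side to $t^8$ and the right side to $0$.

## 4. The upper bound in Theorem A

Let $E_m=\Sigma^mMTO(m)$ be the Thom spectrum of $\varepsilon^m-\gamma_m$ over $BO(m)$. We use three published results.

* **Mitchell–Priddy [MP].** There is a connective spectrum $D(m)$ whose cohomology is the quotient of $\mathcal A$ by the span of the admissible monomials of length greater than $m$.
* **Kashiwabara–Zare [KZ].** After 2-completion, $D(m)$ is a retract of $E_m$.
* **Feit [Fe].** Let $q<\dim N$. If $f:M\to N$ is covered by a bundle map $TM\to TN$ of rank at least $q$ everywhere, then $f$ is homotopic to a smooth map of rank at least $q$ everywhere.

Put $m=\lfloor\log_2(n+1)\rfloor$, so that $n\le2^{m+1}-2$.

**Lemma 4.1.** *For every finite connective spectrum $Y$, the Thom class $E_m\to H\mathbb F_2$ induces a surjection $\pi_n(Y\wedge E_m)\to H_n(Y)$.*

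*Proof.* First work with 2-completed spectra. Since $D(m)$ is a retract of $E_m$, the Thom class restricts to the generator of $H^0(D(m))$. So the composite $D(m)\to E_m\to H\mathbb F_2$ induces the quotient map $\mathcal A\to H^*(D(m))$.

An admissible monomial of length greater than $m$ has degree at least $2^{m+1}-1>n$. The cofibre of the composite therefore has no mod 2 homology in degrees at most $n$. It is bounded below, and its homotopy groups are finitely generated over the 2-adic integers. By the Hurewicz theorem it is $n$-connected. Hence $\pi_n(Y\wedge D(m))\to H_n(Y)$ is onto.

This map factors through the 2-completion of the finitely generated group $\pi_n(Y\wedge E_m)$. That group and its completion have the same image in the $\mathbb F_2$-vector space $H_n(Y)$. ∎

**Proof of the upper bound.** Let $z\in H_n(N^{n+k})$. Apply Lemma 4.1 to the Thom spectrum $Y$ of $\varepsilon^{n+k}-TN$, and identify $H_n(Y)$ with $H_n(N)$ by the Thom isomorphism.

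By the Pontryagin–Thom theorem, there are a closed manifold $M^n$, a map $f:M\to N$ with $f_*[M]=z$, and a bundle $\eta$ of rank $m$ over $M$, together with a stable isomorphism
$$TM\oplus\varepsilon^{k+m}\cong f^*TN\oplus\eta.$$
Both sides have rank $n+k+m>n$, so they are isomorphic as bundles.

The composite $TM\to f^*TN\oplus\eta\to f^*TN$ has kernel of dimension at most $m$ at each point. By Feit's theorem with $q=n-m$, the map $f$ is homotopic to a map of corank at most $m$. This completes the proof of Theorem A. ∎

## 5. Integral classes

Fix $k$ and $r$, and put $\mathcal M=\Lambda U/I_rU$. By Lemma 2.1(a), $\kappa_f$ factors through $\mathcal M$ whenever $f$ has corank at most $r$.

The $\mathcal A$-submodules $F_i=I_{i-1}U/I_rU$ form a filtration
$$\mathcal M=F_0\supset F_1\supset\dots\supset F_{r+1}=0.$$
By Lemma 2.1(b), $F_i/F_{i+1}\cong e_iR_iU$.

**Lemma 5.1.** *For each $s\ge0$ there is $q\geq2$ such that, for all $j>q$ and $0\le i\le r$,*
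$$P^s_jF_i\subset\sum_{l=2}^qP^s_lF_i+F_{i+1}.$$

*Proof.* Let $R'\subset R_i$ be the subring of $2^{s+1}$-th powers. It is Noetherian, and $G_i=e_iR_iU$ is a finitely generated $R'$-module. So $\operatorname{End}_{R'}(G_i)$ is a Noetherian $R'$-module.

By (2), each $P^s_j$ acts as an element of this module. The submodule spanned by $P^s_2,P^s_3,\dots$ is therefore spanned by $P_2^s,\dots,P^s_q$ for some $q$. For $j>q$, there are then $c_l\in R'$ such that
$$P^s_ju=\sum_{l=2}^qc_lP^s_lu=\sum_{l=2}^qP^s_l(c_lu)\qquad\text{for all }u\in G_i.$$
Take the largest $q$ needed for $i=0,\dots,r$. ∎

### Proof of Theorem B

We first show that every $\mathcal A$-linear map $\phi:\mathcal M\to T$ is zero. Otherwise, take the largest $i$ with $\phi(F_i)\ne0$, and choose $u\in F_i$ with $\phi(u)=t^{2^s}$ for some $s$. For $j>q$, Lemma 5.1 and (1) give
$$t^{2^{s+j}}=\phi(P^s_ju)\in\sum_{l=2}^qP^s_lT=\operatorname{span}\{t^{2^{s+l}}:2\le l\le q\}.$$
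This is impossible.

For each $m\ge1$, the set of $\mathcal A$-linear maps $\mathcal M\to T_m$ with $U\mapsto t^2$ is finite. These sets form an inverse system. If all were nonempty, their inverse limit would contain a nonzero map $\mathcal M\to T$. So the set is empty for some $m$.

Apply Lemma 2.3 with this $m$ and with $l=k-1\ge2$. Let $\beta\alpha\in H^k(N;\mathbb Z)$ be the integral Bockstein of $\alpha$. It is killed by 2. Some odd multiple of any integral class is Steenrod representable [CF, §15], so $\beta\alpha$ is Steenrod representable.

Its mod 2 reduction is $Sq^1\alpha$, and $\psi(Sq^1\alpha)=t^2$. A representative $f$ of corank at most $r$ would give a map $\psi\kappa_f:\mathcal M\to T_m$ with $U\mapsto t^2$. No such map exists. ∎

### Proof of Theorem C(b)

Write $P_j=P^1_j$, and take $q$ from Lemma 5.1 for $s=1$. Put $J=\sum_{l=2}^qP_l\mathcal M$.

The operations $P_j$ with $j\ge2$ commute, so they preserve $J$. Hence $P_j(F_i+J)\subset F_{i+1}+J$ for $j>q$. Applying this $r+1$ times to $U$, and then applying $\kappa_f$, gives the following obstruction.

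*If $\alpha\in H^k(N)$ is represented by a map of corank at most $r$, then*
$$P_{q+1}P_{q+2}\cdots P_{q+r+1}\,\alpha\in\sum_{l=2}^qP_l\,\tilde H^*(N).\tag{9}$$

To violate (9) without torsion, we use the space $B$ that represents connective complex K-theory in degree 5. It is 4-connected, $\pi_5B=\mathbb Z$, and $\Omega B\simeq BSU$, with loop multiplication corresponding to Whitney sum. Let $\iota$ generate $H^5(B;\mathbb Z)$.

Let $L$ be the universal line bundle over $\mathbb{CP}^\infty$, and let $c$ be its first Chern class mod 2. Let $H$ be the Hopf bundle over $S^2$. The class $(H-1)(L-1)$ defines a map $S^2\wedge\mathbb{CP}^\infty\to BSU$. Let
$$h:\Sigma^3\mathbb{CP}^\infty\to B$$
be its adjoint. By Bott periodicity, $h^*\iota=c$ mod 2.

**Lemma 5.2.** *The integral homology of $B$ is torsion-free. The image of $h^*$ on reduced mod 2 cohomology lies in the span of $c$ and the even powers of $c$.*

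*Proof.* Over every field, $H_*(BSU)$ is polynomial on generators of degrees $4,6,8,\dots$. The bar spectral sequence for $B$ therefore starts from an exterior algebra on classes of filtration one, of total degrees $5,7,9,\dots$. It is multiplicative, so it collapses. The Betti numbers of $B$ are thus independent of the field, which proves the first claim.

Let $w\in H^{2j+3}(B)$, and let $\omega\in H^{2j+2}(BSU)$ be its cohomology suspension. The class $\omega$ is primitive, so it is additive under Whitney sum. Over a product of copies of $\mathbb{CP}^\infty$, write
$$g(c_1,c_2)=\omega\big((L_1-1)(L_2-1)\big)=\sum_{a+b=j+1} g_{a,b}\,c_1^ac_2^b.$$
Then $h^*w=g_{1,j}\,c^j$.

The identity
$$(L_1-1)(L_2-1)+(L_1L_2-1)(L_3-1)=(L_2-1)(L_3-1)+(L_1-1)(L_2L_3-1)$$
gives
$$g(c_1,c_2)+g(c_1+c_2,c_3)=g(c_2,c_3)+g(c_1,c_2+c_3).$$
For $j\ge2$, comparing coefficients of $c_1c_2c_3^{j-1}$ gives $2g_{2,j-1}=j\,g_{1,j}$. So $g_{1,j}=0$ for odd $j\ge3$. ∎

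Now let $k\ge5(r+1)$, and put
$$Z=S^{k-5(r+1)}\wedge B^{\wedge(r+1)}.$$
This space has torsion-free homology. Let $\alpha\in H^k(Z)$ be the reduction of the integral class given by the suspended product of the classes $\iota$.

The smash power of $h$ induces an $\mathcal A$-linear map
$$\tilde H^*(Z)\to\mathbb F_2[c_0,\dots,c_r],\qquad \alpha\mapsto c_0\cdots c_r.$$
By Lemma 5.2, its image lies in the span of the monomials in which every exponent is either 1 or even.

Since $\Psi(c_i)=\sum_j\xi_j^2c_i^{2^j}$, each $P_j$ acts on this polynomial ring as the derivation $c_i\mapsto c_i^{2^j}$. The left side of (9) therefore maps to
$$\sum_{\pi}\ \prod_{i=0}^rc_i^{\,2^{q+1+\pi(i)}},$$
where $\pi$ runs over the permutations of $\{0,\dots,r\}$. This sum is nonzero, and all its exponents exceed $2^q$.

On the other hand, take a monomial whose exponents are all 1 or even. Applying $P_l$ to it gives a sum of monomials, each of which has an exponent equal to $2^l$. So every monomial in the image of the right side of (9) has an exponent at most $2^q$. Thus (9) fails in $Z$.

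Finally, apply Lemma 2.2 to $Z$, with $d$ greater than the degree of the left side of (9) and with $D>2d$. The resulting manifold $N$ has torsion-free homology, and $H^*(Z)\to H^*(N)$ is an isomorphism in degrees below $d$. So (9) fails for the pullback of $\alpha$, which is the reduction of an integral class. ∎

### Proof of Theorem C(a)

The cases $k\le2$ are classical [Th]. Let $k$ be 3 or 4, and let $\alpha\in H^k(N;\mathbb Z)$.

By Wells's theorem ([We]; see also [CG, §1.1]), $\alpha$ is represented by an immersion of a closed oriented manifold exactly when it is the pullback of the Thom class under a stable map $N_+\to MSO(k)$.

Since $H^*(N;\mathbb Z)$ is torsion-free, the Atiyah–Hirzebruch spectral sequence for the connective K-theory of $N$ collapses. So $\alpha$ lifts to $ku^k(N)$. This means that $\alpha$ is pulled back from a generator of $H^3(SU;\mathbb Z)$ if $k=3$, and from a generator of $H^4(BSU;\mathbb Z)$ if $k=4$.

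The space $\Sigma\mathbb{CP}^\infty$ is a stable retract of the infinite unitary group $\mathrm U$ [Mil], and $BU(2)$ is a stable retract of $BU$ [Sn]. We obtain stable maps
$$SU\to \mathrm U\to\Sigma\mathbb{CP}^\infty\simeq\Sigma MSO(2)\to MSO(3),$$
$$BSU\to BU\to BU(2)\to BU(2)/BU(1)\simeq MU(2)\to MSO(4).$$
Each pulls the Thom class back to a generator. Changing sign if necessary, and composing with the map from $N$, gives the required stable map. ∎
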